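\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\S{\Sigma}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\B{\mathbf{B}}
\def\Zq{\mathbb{Z}_q}
\def\Sk{\mathsf{Sk}}
\def\rq{q^{\frac12}}
\DeclareMathOperator{\lc}{lc}

\title[Skein and cluster algebras via corner numbers]{Skein and cluster algebras of marked surfaces via corner numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\S$ be a triangulable surface with marked points on its boundary, at least two in each component. Muller proved that the localized skein algebra $\Sk_q^o(\S)$ equals both the quantum cluster algebra $\A_q(\S)$ and the quantum upper cluster algebra $\U_q(\S)$. This paper gives a short and elementary proof, starting from the definitions.

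A simple multicurve is determined by how often it turns around each corner of a fixed auxiliary triangulation, and these numbers add on leading terms. For each corner, we construct a triangulation whose non-boundary arcs never turn around it. Long division then shows that anything which is Laurent in these finitely many triangulations lies in $\Sk_q^o(\S)$. The equality $\A_q(\S)=\Sk_q^o(\S)$ follows from a known computation with two crossings.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{marked surface} is a compact oriented surface $\S$ with a finite set $\M\subset\partial\S$ of marked points. We assume throughout that $\S$ is \textbf{triangulable}: every component has non-empty boundary, every boundary circle contains a marked point, and no component is a disc with fewer than three marked points.

\subsection{Three algebras}

Let $\Zq=\Z[q^{\pm\frac12}]$. Muller \cite{Mul16} defined the \textbf{skein algebra} $\Sk_q(\S)$, a $\Zq$-algebra spanned by diagrams of loops and of arcs ending in $\M$. It has a skew-field of fractions $\F$, in which the arcs of a triangulation $\Delta$ and their inverses generate a quantum torus $\T_\Delta$. We compare three subalgebras of $\F$.
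\begin{itemize}
\item The \textbf{localized skein algebra} $\Sk_q^o(\S)$ is generated by $\Sk_q(\S)$ and the inverses of the boundary arcs.
\item The \textbf{quantum cluster algebra} $\A_q(\S)$ is generated by the simple arcs and the inverses of the boundary arcs.
\item The \textbf{quantum upper cluster algebra} $\U_q(\S)$ is $\bigcap_\Delta\T_\Delta$.
\end{itemize}
Our purpose is to reprove the main theorem of that paper \cite[Theorem 9.8]{Mul16}.

\begin{thm*}[\textbf{\ref{thm: main}}]
If every component of $\S$ contains two or more marked points, then
\[\A_q(\S)=\Sk_q^o(\S)=\U_q(\S).\]
\end{thm*}

The difficult part is $\U_q(\S)\subseteq\Sk_q^o(\S)$. Our argument for it needs no assumption on the number of marked points.

\begin{thm*}[\textbf{\ref{thm: upper}}]
For every triangulable $\S$, we have $\Sk_q^o(\S)=\U_q(\S)$.
\end{thm*}

\subsection{Corner numbers}

Fix an auxiliary triangulation whose vertices lie \emph{between} the marked points. For each of its corners $\kappa$, let $\nu_\kappa(X)$ count the turns of a simple multicurve $X$ around $\kappa$. The proof of Theorem \ref{thm: upper} has three steps.
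\begin{enumerate}
\item On leading terms, $\nu_\kappa(fg)=\nu_\kappa(f)+\nu_\kappa(g)$. So $\Sk_q(\S)$ is a domain, and fractions have corner numbers too.
\item For each $\kappa$, there is a triangulation $\Delta_\kappa$ whose non-boundary arcs all have $\nu_\kappa=0$.
\item Let $u\in\U_q(\S)$, with boundary denominators cleared. Its denominator in $\Delta_\kappa$ has $\nu_\kappa=0$, so $\nu_\kappa(u)\geq0$. This holds for all $\kappa$, so the leading term of $u$ is a multiple of a simple multicurve. Subtract it and repeat.
\end{enumerate}

\subsection{Earlier work}

Muller's proof \cite[Sections 8 and 9]{Mul16} is an induction over a class of abstract quantum cluster algebras. It treats isolated seeds, compares freezing with localization, extracts relatively prime cluster variables from sinks and sources, and matches freezing with cutting the surface. A separate appendix is devoted to showing that arcs are not zero-divisors. Here step (1) replaces that appendix, and steps (2) and (3) replace the induction. We use no mutations, except to identify the algebras above with those of \cite{BZ05}. Muller's induction also gives $\A_q=\U_q$ for other choices of coefficients, which we do not consider.

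Other approaches to upper cluster algebras of surfaces rest on more machinery. At $q=1$ and over $\mathbb{C}$, Ishibashi, Oya and Shen \cite{IOS23} cover a moduli space of local systems up to codimension two. Qin's basis criterion \cite{Qin24} follows leading terms along mutation sequences, and Mandel and Qin \cite{MQ23} identify bracelets with theta functions. The commutative case with one marked point is treated in \cite{CLS15}. In view of these results, we claim no novelty for the statement of Theorem \ref{thm: upper}.

Several ingredients are borrowed, although we prove them below.
\begin{itemize}
\item The basis, the quantum tori and the quantum seeds (Sections \ref{section: skein}, \ref{section: tori} and \ref{section: cluster}) are Muller's; we have only shortened the proofs.
\item Step (1) is a standard technique \cite{AF17,FKL19,PS19}. Corner numbers are used for this purpose in \cite{MW21}, and the device of keeping the ends of arcs away from the vertices of the triangulation comes from \cite{LY22}.
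\item The proof that loops lie in $\A_q(\S)$ is the `sticking trick' of Ishibashi and Yuasa, as applied to this algebra by Ishibashi, Kano and Yuasa \cite{IKY23}; see also \cite{IY23} and the commutative precursor in \cite{MSW13}.
\end{itemize}
What appears to be new is step (2) and its use in step (3). Together they are an elementary, noncommutative substitute for the codimension-two arguments of \cite{BFZ05,IOS23}.

\subsection{The structure of the paper}

The first part constructs the algebras.
\begin{enumerate}
\setcounter{enumi}{1}
\item \textbf{The skein algebra $\Sk_q(\S)$.} Definitions, and a basis.
\item \textbf{Corner numbers.} Step (1).
\item \textbf{Quantum tori.} The embeddings $\Sk_q(\S)\subseteq\T_\Delta$.
\item \textbf{Quantum cluster algebras.} The comparison with \cite{BZ05}. Later sections do not depend on it.
\end{enumerate}
The second part proves that they are equal.
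\begin{enumerate}
\setcounter{enumi}{5}
\item \textbf{$\Sk_q^o(\S)=\U_q(\S)$ for all triangulable surfaces.} Steps (2) and (3).
\item \textbf{Loop elements.} The sticking trick, and the main theorem.
\end{enumerate}
We take for granted only the Reidemeister invariance of the Kauffman bracket, Ore localization, and classical facts about triangulations, stated where they are needed.

\section{The skein algebra $\Sk_q(\S)$}\label{section: skein}

This section recalls the definitions of \cite{Mul16}.

\subsection{Links and relations}

A \textbf{link} is a finite collection of unoriented immersed loops and arcs in $\S$, considered up to isotopy. Arcs end in $\M$, and the curves otherwise lie in the interior. Interior intersections are transverse double points, called \textbf{crossings}, at which one strand is declared to be above the other. The ends at a marked point have distinct tangent directions and are ranked by height, with ties allowed.

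Let $L^0$ be the link $L$ with all heights tied. Let $h(L)$ be the signed count of pairs of ends with the same marked point and different heights, where a pair counts $+1$ if the higher end is clockwise from the lower, and $-1$ otherwise. The $\Zq$-module $\Sk_q(\S)$ has a generator $[L]$ for each link, and the following relations.
\begin{itemize}
\item[(R1)] $[L]=q[L_+]+q^{-1}[L_-]$, where $L_\pm$ are the two smoothings of a crossing. In $L_+$, one turns left on arriving along the upper strand.
\item[(R2)] A loop bounding an empty disc may be replaced by the factor $-(q^2+q^{-2})$.
\item[(R3)] A link with an arc bounding an empty disc is zero.
\item[(R4)] $[L]=q^{h(L)/2}[L^0]$.
\end{itemize}

The product is $[L][L']=[L\cdot L']$, where $L\cdot L'$ is $L$ placed above $L'$ in general position. Changing the general position alters $L\cdot L'$ by second and third Reidemeister moves, which follow from (R1) and (R2) \cite{Kau87}, or by exchanging two neighbouring ends at the cost of a crossing. In the last case one smoothing vanishes by (R3), and the coefficient of the other cancels the change in $q^{h/2}$. So the product is well defined.

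\subsection{Simple multicurves}

A \textbf{simple multicurve} is a link with tied heights, no crossings and no contractible components. Its components are \textbf{simple arcs} and \textbf{simple loops}. A \textbf{state} of a link $L$ is the result of smoothing every crossing of $L^0$.

\begin{lemma}\label{lemma: basis}
The simple multicurves form a $\Zq$-basis of $\Sk_q(\S)$.
\end{lemma}
\begin{proof}
For a state $s$ with $n_\pm$ smoothings of type $\pm$ and $k$ contractible loops, let $\langle s\rangle$ be $q^{n_+-n_-}(-q^2-q^{-2})^k$ times the multicurve left after deleting those loops, or $0$ if $s$ has a contractible arc. The map $L\mapsto q^{h(L)/2}\sum_s\langle s\rangle$ takes values in the free module on simple multicurves. It is invariant under isotopy and respects (R1)--(R4) term by term. It is inverse to $X\mapsto[X]$.
\end{proof}

Write $f\doteq g$ if $f$ is $g$ times a power of $\rq$. If simple multicurves $X$ and $Y$ do not cross, put $\Lambda(X,Y)=h(X\cdot Y)$. This is skew-symmetric and additive over components, and (R4) gives
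\begin{equation}\label{eq: disjoint}
[X][Y]=q^{\Lambda(X,Y)/2}[X\cup Y]\doteq[Y][X].
\end{equation}
In particular, simple arcs and simple loops generate $\Sk_q(\S)$ as an algebra.

\subsection{Triangulations}

A \textbf{boundary arc} is a simple arc isotopic to the closure of a component of $\partial\S-\M$. A \textbf{triangulation} is a maximal set of non-crossing, non-isotopic simple arcs. It contains the boundary arcs, which we may draw in $\partial\S$, and it cuts $\S$ into triangles. The three sides of a triangle are distinct arcs, because no marked point is interior. Any set of non-crossing, non-isotopic simple arcs extends to a triangulation. See \cite[Section 2]{FST08}.

\section{Corner numbers}\label{section: corners}

This section puts coordinates on the basis and computes the leading term of a product.

\subsection{Normal multicurves}

Choose one point in each component of $\partial\S-\M$, and fix a triangulation $\Theta$ with these points as \textbf{vertices}. We call its arcs \textbf{edges}. Each boundary edge contains exactly one marked point. When drawing curves against $\Theta$, we spread the ends at each marked point slightly along its boundary edge, in their given order.

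The edges cut a curve in general position into \textbf{segments}. A segment is \textbf{returning} if both of its ends lie on one side of its triangle. Otherwise it \textbf{turns around} the corner between the two sides that it joins. An embedded multicurve is \textbf{normal} if it is a union of segments that turn around corners.

Let $K$ be the set of corners of the triangles of $\Theta$. For a normal multicurve $X$, the \textbf{corner number} $\nu_\kappa(X)$ is the number of segments turning around $\kappa\in K$. Write $\nu(X)=(\nu_\kappa(X))_{\kappa\in K}$. Let $\Gamma\subseteq\Z^K$ be the lattice defined by one equation for each interior edge: the two corners adjacent to that edge on one side have the same sum as the two on the other side. Then $\nu(X)$ lies in $\Gamma_+:=\Gamma\cap\N^K$.

The next lemma is classical; compare \cite[Section 3.2]{Mat07}.

\begin{lemma}\label{lemma: normal}
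Every simple multicurve can be made normal by an isotopy which does not increase its number of points on any edge. The map $\nu$ induces a bijection from isotopy classes of simple multicurves to $\Gamma_+$.
\end{lemma}
\begin{proof}
A returning segment cuts off from its triangle a disc containing no vertex. Take an innermost one. Its edge is interior, since otherwise the segment would be a contractible arc. Pushing it across the disc removes two points from that edge. Repeating this proves the first claim.

The surface deformation retracts onto the \textbf{dual graph} of $\Theta$, which has a node for each triangle and a leaf for each marked point. A normal curve traces a path without backtracking, either closed or between leaves. Such a path is not contractible and is determined by its homotopy class. So normal multicurves are simple, and $\nu$ is an isotopy invariant. Finally, given a vector in $\Gamma_+$, draw the prescribed number of disjoint segments around each corner. These match up along the interior edges in exactly one way, up to isotopy.
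\end{proof}

\subsection{Leading terms}

For $\alpha\in\Z^K$, let $|\alpha|$ be the sum of its entries. For normal $X$, the number $|\nu(X)|$ counts segments, so it is the number of points of $X$ on interior edges plus half the number of ends of $X$.

\begin{lemma}\label{lemma: product}
Let $X,Y,Z$ be simple multicurves with $\nu(Z)=\nu(X)+\nu(Y)$. Then $[X][Y]$ is a power of $\rq$ times $[Z]$, plus a combination of simple multicurves $W$ with $|\nu(W)|<|\nu(Z)|$.
\end{lemma}
\begin{proof}
Thicken each interior edge to a thin bigon, foliated by copies of the edge. In each triangle, draw the segments of $X$ and $Y$ disjointly, with those of $X$ nearer the corners. In each bigon, reconnect $X$ and reconnect $Y$ by strands transverse to the foliation. All crossings of $X\cdot Y$ now lie in the bigons, and we may assume that no two lie on the same copy of an edge.

At each crossing, one smoothing keeps the strands transverse to the foliation and the other turns them back. The state with no turning back is normal, with corner numbers $\nu(X)+\nu(Y)$, so it is $Z$. Any other state turns back at some crossing, and so meets the copy of the edge through that crossing in two fewer points than $Z$ does. It meets a side of every other bigon as often as $Z$ does, and it has the same number of ends. It therefore contributes either zero or, by Lemma \ref{lemma: normal}, a multiple of some $W$ with $|\nu(W)|<|\nu(Z)|$.
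\end{proof}

Order $\Z^K$ first by $|\alpha|$ and then lexicographically. This total order is compatible with addition, and it well-orders $\N^K$. Expand a non-zero $f\in\Sk_q(\S)$ in simple multicurves. Its \textbf{leading term} is the non-zero term $\lambda[X]$ with $\nu(X)$ largest. Put $\nu(f)=\nu(X)$ and $\lc(f)=\lambda$. Since $\Zq$ is a domain, Lemma \ref{lemma: product} gives the following.

\begin{coro}\label{coro: additive}
The algebra $\Sk_q(\S)$ is a domain. For non-zero $f,g\in\Sk_q(\S)$,
\[\nu(fg)=\nu(f)+\nu(g),\qquad \lc(fg)\doteq\lc(f)\lc(g).\]
\end{coro}

\section{Quantum tori}\label{section: tori}

From now on, $\Delta$ denotes a triangulation with its endpoints in $\M$.

\subsection{Laurent expressions}

The \textbf{quantum torus} $\T_\Delta$ has a $\Zq$-basis $\{M^\alpha\}_{\alpha\in\Z^\Delta}$ and product
\[M^\alpha M^\beta=q^{\Lambda(\alpha,\beta)/2}M^{\alpha+\beta},\]
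where $\Lambda$ is the bilinear form with $\Lambda(e_x,e_y)=\Lambda(x,y)$ for $x,y\in\Delta$. It is a Noetherian domain, hence an Ore domain \cite{GW89}.

For $\alpha\in\N^\Delta$, identify $M^\alpha$ with the simple multicurve made of $\alpha_x$ copies of each $x\in\Delta$, and call it a \textbf{monomial} in $\Delta$. By Lemma \ref{lemma: basis} and \eqref{eq: disjoint}, the span $P_\Delta$ of the monomials is a subalgebra of both $\T_\Delta$ and $\Sk_q(\S)$.

\begin{lemma}\label{lemma: clear}
For each $f\in\Sk_q(\S)$, there is a monomial $m$ in $\Delta$ with $mf\in P_\Delta$.
\end{lemma}
\begin{proof}
Monomials commute up to units, so the elements $f$ with this property form a submodule. It suffices to treat a link $L$ in general position, by induction on its number of crossings with the non-boundary arcs of $\Delta$. If there are none, each non-contractible component of each state lies in a triangle and is isotopic to a side. Thus $[L]\in P_\Delta$.

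Otherwise $L$ crosses some $x\in\Delta$. Smoothing just one such crossing in $x\cdot L$ gives $[x][L]=q[L_+]+q^{-1}[L_-]$. In $L_\pm$, each half of $x$ is joined to a strand leaving on one side of $x$; push that half slightly to that side. Then $L_\pm$ has one crossing fewer with $\Delta$ than $L$ has, and the induction applies.
\end{proof}

\begin{thm}\label{thm: Laurent}
The algebra $\Sk_q(\S)$ has a skew-field of left fractions $\F$. For every $\Delta$, we have $\Sk_q(\S)\subseteq\T_\Delta\subseteq\F$.
\end{thm}
\begin{proof}
Let $S$ be the multiplicative set of monomials in $\Delta$ times powers of $\rq$. Given $s\in S$ and $f\in\Sk_q(\S)$, choose $m$ as in Lemma \ref{lemma: clear}. Then $(sm)f\in sP_\Delta=P_\Delta s$, so $S$ is a left Ore set. By Corollary \ref{coro: additive}, $\Sk_q(\S)$ embeds in $S^{-1}\Sk_q(\S)$. By Lemma \ref{lemma: clear}, this localization is $S^{-1}P_\Delta=\T_\Delta$. Clearing denominators on the left shows that the skew-field of fractions of $\T_\Delta$ is the skew-field of left fractions of $\Sk_q(\S)$, which is independent of $\Delta$.
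\end{proof}

\subsection{The three algebras}

\begin{defn}\label{defn: three}
Let $\Sk_q^o(\S)\subseteq\F$ be generated by $\Sk_q(\S)$ and the inverses of the boundary arcs. Let $\A_q(\S)$ be the $\Zq$-subalgebra generated by the simple arcs and the same inverses. Let $\U_q(\S)=\bigcap_\Delta\T_\Delta$.
\end{defn}

By \eqref{eq: disjoint}, boundary arcs commute up to units with every basis element, so $\Sk_q^o(\S)$ is the Ore localization of $\Sk_q(\S)$ at these arcs. They belong to every triangulation, so Theorem \ref{thm: Laurent} gives
\begin{equation}\label{eq: easy}
\A_q(\S)\subseteq\Sk_q^o(\S)\subseteq\U_q(\S).
\end{equation}

\section{Quantum cluster algebras}\label{section: cluster}

This section checks that $\A_q(\S)$ and $\U_q(\S)$ are the algebras attached to a quantum seed by Berenstein and Zelevinsky \cite{BZ05}. Signs follow \cite{Mul16}.

A \textbf{quantum seed} consists of a based quantum torus $\bigoplus_\alpha\Zq M^\alpha$ with form $\Lambda$ and fraction field $\F$, a set of exchangeable indices, and an integer matrix $\B$ with one column for each exchangeable index. The exchangeable part of $\B$ is skew-symmetric. The number $\Lambda(e_y,\B e_x)$ must be positive for $y=x$ and zero otherwise. \textbf{Mutation} at $x$ applies matrix mutation to $\B$, keeps the cluster variables $M^{e_y}$ for $y\neq x$, and replaces $M^{e_x}$ by
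\[M^{-e_x+[\B e_x]_+}+M^{-e_x+[-\B e_x]_+},\]
where $[\,\cdot\,]_+$ is the entrywise positive part. The quantum cluster algebra is generated by the cluster variables of all seeds obtained by mutation, together with the inverses of the non-exchangeable ones. The upper algebra is the intersection of the tori of those seeds.

Given $\Delta$, declare the non-boundary arcs exchangeable. Such an arc $x$ is a diagonal of a quadrilateral, and the \textbf{flip} at $x$ replaces it by the other diagonal $x'$. Label the sides $a,b,c,d$ cyclically, so that $a$ and $c$ are immediately counterclockwise from $x$ at its two ends. The \textbf{signed adjacency matrix} $\B^\Delta$ has columns
\[\B^\Delta e_x=e_a+e_c-e_b-e_d.\]
Its exchangeable part is skew-symmetric. We use two classical facts: any two triangulations are connected by flips, and a flip changes $\B^\Delta$ by matrix mutation \cite[Propositions 3.8 and 4.8]{FST08}.\footnote{To include the rows of the boundary arcs, first glue an extra triangle to each of them.}

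\begin{prop}
The pair $(\T_\Delta,\B^\Delta)$ is a quantum seed, and its mutation at $x$ is the seed of the flip at $x$. Its quantum cluster algebra and quantum upper cluster algebra are those of Definition \ref{defn: three}.
\end{prop}
\begin{proof}
Put $\alpha=e_a+e_c-e_x$ and $\beta=e_b+e_d-e_x$. Consecutive sides of the quadrilateral are distinct arcs, since gluing them would create an interior marked point. So $\alpha$ and $\beta$ are distinct, and they are the two exponents in the mutation rule. By (R1) and (R4),
\begin{equation}\label{eq: Ptolemy}
[x][x']\doteq qM^{e_a+e_c}+q^{-1}M^{e_b+e_d}.
\end{equation}
Hence $[x']=q^iM^\alpha+q^jM^\beta$ for some $i,j\in\frac12\Z$. Reversing all crossings and heights and inverting $\rq$ preserves (R1)--(R4). It defines an anti-automorphism of $\Sk_q(\S)$, and so of $\F$, which fixes $[x']$ and every basis element of $\T_\Delta$. Therefore $i=j=0$, that is,
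\[[x']=M^\alpha+M^\beta.\]
Multiplying by $[x]$ and comparing with \eqref{eq: Ptolemy} gives $\Lambda(e_x,\alpha-\beta)=4$. Any other $y\in\Delta$ does not cross $x'$, so $[y][x']\doteq[x'][y]$, which forces $\Lambda(e_y,\alpha-\beta)=0$. Since $\alpha-\beta=\B^\Delta e_x$, this proves the first sentence. The second follows because flips connect all triangulations and every simple arc lies in one.
\end{proof}

\section{$\Sk_q^o(\S)=\U_q(\S)$ for all triangulable surfaces}\label{section: upper}

This section is the core of the proof.

\subsection{Avoiding a corner}

\begin{lemma}\label{lemma: avoid}
For each corner $\kappa\in K$, there is a triangulation $\Delta_\kappa$ such that $\nu_\kappa(x)=0$ for every non-boundary arc $x\in\Delta_\kappa$.
\end{lemma}
\begin{proof}
Let $\kappa$ lie in the triangle $t$ of $\Theta$, at the vertex $v$, between the sides $a$ and $b$. Let $c$ be the opposite side. We block the corner with a path, and then triangulate around that path (Figure \ref{fig: avoid}).

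\emph{The path.} We claim there is an embedded path $\gamma$ from $v$ to a marked point $r$, whose first segment runs across $t$ from $\kappa$ to $c$, and whose other segments all turn around corners.

Take a shortest path $\rho$ in the dual graph from $t$ to a leaf. It visits no triangle twice. If it leaves $t$ through $c$, it provides $\gamma$. Otherwise we may assume that it leaves through $a$. Place one point on each edge met by $\rho$, no point on $b$, and two points on every other edge. In a triangle other than $t$, the path $\rho$ meets zero or two sides, and at most one side is $b$. So the sides carry
\[(2,2,2),\quad(2,2,0),\quad(1,1,2)\quad\text{or}\quad(1,1,0)\]
points, up to order. In each case, pair these points by disjoint segments turning around corners. In $t$, the sides $a,b,c$ carry $1,0,2$ points. Join the point on $a$ to the nearer point on $c$, and join the other point on $c$ to $v$ through the corner $\kappa$. The result is a compact embedded $1$-manifold with one end at $v$ and all other ends on boundary edges. Its component starting at $v$ is the required $\gamma$.

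\emph{The triangulation.} Let $I\subset\partial\S$ be the boundary arc through $v$. Draw two arcs from $r$ which follow $\gamma$ back towards $v$, one on each side, and then turn away from each other along $I$ to its two ends. With $I$, they bound a triangle $D$ containing $\gamma$. Neither arc is contractible. Indeed, the dual graph of the universal cover is a tree, so a lift of $\gamma$ ends on or beyond the lift of $c$ that it first meets, and hence not on a boundary edge adjacent to its starting vertex. Extend the sides of $D$ to a triangulation $\Delta_\kappa$, which has $D$ as one of its triangles.

Let $x$ be a non-boundary arc of $\Delta_\kappa$. Once the ends at $r$ are spread out, $x$ is disjoint from $\gamma$. Make $x$ normal as in Lemma \ref{lemma: normal}. The path $\gamma$ cannot enter a disc cut off by a returning segment of $x$, because it would then have a returning segment itself. So $x$ remains disjoint from $\gamma$ throughout. The first segment of $\gamma$ separates $a$ from $b$ in $t$, and therefore $x$ never turns around $\kappa$.
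\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\begin{scope}
\draw[fill=black!10] (-1.6,0)--(1.6,0)--(0,2.2)--cycle;
\draw[thick] (-.8,1.1) to[out=-35,in=90] (-.45,0);
\draw[very thick] (0,2.2)--(.45,0);
\draw[fill=white] (0,2.2) circle (2pt) node[above] {$v$};
\node at (-1.15,1.2) {$a$};
\node at (1.1,1.2) {$b$};
\node at (0,-.3) {$c$};
\node at (.6,.6) {$\gamma$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw[thick,fill=black!10] (-1.6,0) to[out=12,in=255] (0,2.2) to[out=285,in=168] (1.6,0)--cycle;
\draw (-2.1,0)--(2.1,0);
\draw[very thick] (0,0)--(0,2.2);
\fill (-1.6,0) circle (2pt);
\fill (1.6,0) circle (2pt);
\fill (0,2.2) circle (2pt) node[above] {$r$};
\draw[fill=white] (0,0) circle (2pt) node[below] {$v$};
\node at (.25,.5) {$\gamma$};
\node at (-.5,.3) {$D$};
\node at (.9,-.3) {$I$};
\end{scope}
\end{tikzpicture}
\caption{The triangle $t$ of $\Theta$, and the triangle $D$ of $\Delta_\kappa$.}
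\label{fig: avoid}
\end{figure}

\subsection{Long division}

By Corollary \ref{coro: additive}, $\nu$ is a homomorphism from the Ore monoid $\Sk_q(\S)-\{0\}$ to $\Gamma$. It extends to the group of fractions,
\[\nu:\F^\times\longrightarrow\Gamma,\qquad \nu(f^{-1}g)=\nu(g)-\nu(f).\]

\begin{lemma}\label{lemma: division}
For each $\kappa\in K$, let $m_\kappa$ be the class of a simple multicurve with $\nu_\kappa(m_\kappa)=0$. If $u\in\F$ satisfies $m_\kappa u\in\Sk_q(\S)$ for all $\kappa$, then $u\in\Sk_q(\S)$.
\end{lemma}
\begin{proof}
The elements $u$ satisfying the hypothesis form a $\Zq$-module $V$ containing $\Sk_q(\S)$. For non-zero $u\in V$ and every $\kappa$,
\[\nu_\kappa(u)=\nu_\kappa(m_\kappa u)\geq0.\]
So $\nu(u)$ lies in the well-ordered set $\Gamma_+$.

Suppose $V\neq\Sk_q(\S)$, and choose $u\in V-\Sk_q(\S)$ with $\nu(u)$ least. By Lemma \ref{lemma: normal}, there is a simple multicurve $X$ with $\nu(X)=\nu(u)$. Let $m$ be any one of the $m_\kappa$. By Corollary \ref{coro: additive}, $\nu(m[X])=\nu(mu)$ and $\lc(m[X])$ is a unit. So for some $\lambda\in\Zq$, the elements $mu$ and $\lambda m[X]$ have the same leading term. Then $u'=u-\lambda[X]$ lies in $V-\Sk_q(\S)$, and $\nu(mu')<\nu(mu)$. Hence $\nu(u')<\nu(u)$, a contradiction.
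\end{proof}

\begin{thm}\label{thm: upper}
For every triangulable $\S$,
\[\Sk_q^o(\S)=\U_q(\S)=\bigcap_{\kappa\in K}\T_{\Delta_\kappa}.\]
\end{thm}
\begin{proof}
By \eqref{eq: easy}, it is enough to show that any $u\in\bigcap_\kappa\T_{\Delta_\kappa}$ lies in $\Sk_q^o(\S)$. Clearing denominators in $\T_{\Delta_\kappa}$ gives $m_\kappa w_\kappa u\in\Sk_q(\S)$, where $m_\kappa$ is a monomial in the non-boundary arcs of $\Delta_\kappa$ and $w_\kappa$ is a monomial in the boundary arcs. Let $w$ be the product of all the $w_\kappa$. By \eqref{eq: disjoint}, $m_\kappa wu\in\Sk_q(\S)$ for every $\kappa$. By Lemma \ref{lemma: avoid}, $\nu_\kappa(m_\kappa)=0$. Lemma \ref{lemma: division} now gives $wu\in\Sk_q(\S)$.
\end{proof}

\section{Loop elements}\label{section: loops}

It remains to write loops in terms of arcs. We follow the sticking trick of \cite{IKY23}. This is the only place where two marked points are needed.

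\begin{lemma}\label{lemma: loops}
Let $\ell$ be a simple loop in a component of $\S$ with two or more marked points. Then $[\ell]\in\A_q(\S)$.
\end{lemma}
\begin{proof}
The component has two distinct boundary arcs $b$ and $b'$. Choose an embedded path from the middle of $b$ to $\ell$, stopping when it first meets $\ell$. This slit does not disconnect the component, so there is a similar path from $b'$ which is disjoint from it. Push two fingers of $\ell$ along these paths until they almost touch $b$ and $b'$. The fingertips divide $\ell$ into two halves.

At the tip near $b$, remove $b$, cut $\ell$, and attach the two loose ends to the two ends of $b$, either crossed or straight. In the crossed version, put the first half of $\ell$ on top. Keep all heights tied. The two smoothings of the new crossing are the original picture and the straight version, so (R1) gives
\[
\begin{tikzpicture}[scale=.5,baseline=.4cm]
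\fill[black!10] (-1.5,0) rectangle (1.5,2);
\draw (-1.5,0)--(1.5,0);
\draw[thick] (-1,0) to[out=45,in=135] (1,0);
\draw[thick] (-.6,2)--(-.6,1.5) arc (180:360:.6)--(.6,2);
\fill (-1,0) circle (3pt);
\fill (1,0) circle (3pt);
\end{tikzpicture}
\;=\;q^{\epsilon}\;
\begin{tikzpicture}[scale=.5,baseline=.4cm]
\fill[black!10] (-1.5,0) rectangle (1.5,2);
\draw (-1.5,0)--(1.5,0);
\draw[thick] (-1,0)--(-.16,1.05);
\draw[thick] (.16,1.45)--(.6,2);
\draw[thick] (1,0)--(-.6,2);
\fill (-1,0) circle (3pt);
\fill (1,0) circle (3pt);
\end{tikzpicture}
\;-\;q^{2\epsilon}\;
\begin{tikzpicture}[scale=.5,baseline=.4cm]
\fill[black!10] (-1.5,0) rectangle (1.5,2);
\draw (-1.5,0)--(1.5,0);
\draw[thick] (-1,0)--(-.6,2);
\draw[thick] (1,0)--(.6,2);
\fill (-1,0) circle (3pt);
\fill (1,0) circle (3pt);
\end{tikzpicture}
\]
where $\epsilon=1$ for the crossing shown and $\epsilon=-1$ for the opposite one.

Doing the same at $b'$ writes $[b\cup b'\cup\ell]\doteq[b][b'][\ell]$ as a combination of four links. Each consists of two arcs $y_1,y_2$ without self-crossings, one from each half of $\ell$, with $y_1$ above $y_2$ wherever they cross. By (R4), its class is a unit times $[y_1][y_2]$, and each $[y_i]$ is a simple arc or zero. So $[b][b'][\ell]$ lies in $\A_q(\S)$, where $[b]$ and $[b']$ are invertible.
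\end{proof}

\begin{thm}\label{thm: main}
If every component of the triangulable surface $\S$ contains two or more marked points, then
\[\A_q(\S)=\Sk_q^o(\S)=\U_q(\S).\]
\end{thm}
\begin{proof}
The algebra $\Sk_q^o(\S)$ is generated by simple arcs, inverses of boundary arcs and simple loops. The first two kinds lie in $\A_q(\S)$ by definition, and the third by Lemma \ref{lemma: loops}. With \eqref{eq: easy}, this gives the first equality. The second is Theorem \ref{thm: upper}.
\end{proof}

\begin{rem}
Outside Section \ref{section: cluster}, the arguments need only that $\Zq$ is a commutative Noetherian domain in which $\rq$ is a unit. With the algebras defined as in Definition \ref{defn: three}, Theorems \ref{thm: upper} and \ref{thm: main} therefore hold over any such ring. This includes $\Z$ with $\rq=1$, and $\mathbb{C}$ with $\rq$ a root of unity.
\end{rem}

\end{document}
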